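\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\idx}{idx}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Linear $q$-difference equations of fixed index]{Sharp Boundedness Results For Linear $q$-Difference Equations With Fixed Index Of Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q\in\C^*$ not be a root of unity. We study irreducible linear $q$-difference equations over $\C(x)$, with arbitrary singularities, up to rank one twists and the $q$-Mellin transform. We prove that an equation with index of rigidity $2-2g<0$ is equivalent to one of order at most $3g$, whose spectral type lies in a finite list depending only on $g$. The bound $3g$ is best possible for every $g\geq2$. This is the $q$-analogue of Oshima's finiteness theorem. For Fuchsian equations, and operations that keep them Fuchsian, the best possible bound is $5g$. We conclude with a list for Fuchsian equations with four accessory parameters, and with a finiteness theorem for generalized toric polygons.
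\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix $q\in\C^*$, not a root of unity. A \emph{$q$-difference module} is a finite dimensional $\C(x)$-vector space $V$ with an additive bijection $y$ such that $y(fw)=f(qx)y(w)$ for $f\in\C(x)$ and $w\in V$. It is the same thing as a system $Y(qx)=G(x)Y(x)$, with $G\in\mathrm{GL}_n(\C(x))$, up to rational gauge transformations. The order $n$ is the \emph{rank} of $V$. We also view $V$ as a module over the algebra
\[
\cA=\C\langle x^{\pm1},y^{\pm1}\rangle/(yx-qxy).
\]

We will use the following operations and invariants; details are in Section \ref{sec:basic}.
\begin{enumerate}[(A)]
\item For $f\in\C(x)^*$, the \emph{twist} $V(f)$ is $V$ with $y$ replaced by $fy$.
\item An irreducible $V$ contains a unique simple $\cA$-module $V^\circ$. Let $S$ be the automorphism $x\mapsto y$, $y\mapsto x^{-1}$ of $\cA$. The \emph{$q$-Mellin transform} of $V$ is $\cM V=\C(x)\otimes_{\C[x^{\pm1}]}S^*V^\circ$ (cf.\ \cite{Sa}). It is irreducible or zero.
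\item At each $p\in\{0,\infty\}\cup\C^*/q^\Z$ there are rational numbers $\mu_{p,1},\dots,\mu_{p,n}$. At $0$ and $\infty$ they are the slopes of the formal completions $V_0$ and $V_\infty$. At a $q$-orbit they are exponents of elementary divisors. Together with the Jordan types at $0$ and $\infty$, they determine the \emph{spectral type} $\tau(V)$, a finite collection of partitions.
\item The \emph{index of rigidity} is the even integer
\begin{equation}\label{eq:idxV}
\idx(V)=\dim\End(V_0)+\dim\End(V_\infty)-\sum_p\sum_{i<j}|\mu_{p,i}-\mu_{p,j}|.
\end{equation}
We write $\idx(V)=2-2g$ and call $g$ the \emph{genus} of $V$.
\end{enumerate}
For non-resonant Fuchsian systems, \eqref{eq:idxV} is the index of Sakai and Yamaguchi \cite{SY}. As usual, $2g$ is called the number of accessory parameters. Two irreducible modules are \emph{equivalent} if they are joined by a chain of twists and $q$-Mellin transforms. Equivalent modules have the same genus.

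For Fuchsian differential equations, Katz \cite{Ka} reduced the irreducible equations of index $2$ to order one, Kostov \cite{Ko} treated index $0$, and Oshima \cite{Os} proved that in each negative index finitely many spectral types suffice. Arinkin and Deligne \cite{Ar} extended Katz's theorem to irregular singularities, and Hiroe and Oshima \cite{HO} extended Oshima's to unramified ones. Oshima's theorem underlies the classification of four-dimensional Painlev\'e-type equations (see \cite{Kw1}), and the corresponding program for $q$-Painlev\'e equations \cite{Kw2} calls for a $q$-analogue. Our first result is this analogue, with no restriction on slopes, resonances or Jordan blocks.

\begin{introtheorem}\label{thm:main}
Let $g\geq2$.
\begin{itemize}
\item[(a)] Every irreducible $q$-difference module of genus $g$ is equivalent to a module $V$ with $\rk V\leq3g$ and $\rk\cM V\leq6g$. Only finitely many spectral types satisfy these bounds.
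\item[(b)] There is an irreducible module of genus $g$ which is not equivalent to any module of rank less than $3g$.
\end{itemize}
\end{introtheorem}

A module is \emph{Fuchsian} if all its slopes at $0$ and $\infty$ vanish. This property is preserved by $\cM$, and by twists by functions with no zero or pole at $0$ and $\infty$. We call the relation generated by these operations \emph{Fuchsian equivalence}. If one wants to remain among Fuchsian equations, the constant changes.

\begin{introtheorem}\label{thm:fuchs}
Let $g\geq2$.
\begin{itemize}
\item[(a)] Every irreducible Fuchsian module of genus $g$ is Fuchsian equivalent to one of rank at most $5g$, with spectral type in a finite list depending only on $g$.
\item[(b)] The bound $5g$ cannot be lowered.
\end{itemize}
\end{introtheorem}

For $g=2$ a list of $28$ types suffices; see Proposition \ref{prop:table}.

The $q$-middle convolution and the $q$-middle Laplace transform are studied in \cite{SY,AT,AN}. The work closest to ours is that of Rains \cite{Ra1,Ra2}. He interprets difference equations as sheaves on anticanonical rational surfaces and their noncommutative deformations, reduces their Chern classes to a fundamental chamber, and classifies minimal Lax pairs with moduli of dimension $2$ and $4$. Qualitative finiteness for classes in that chamber is, as far as we know, also due to him, and we do not claim it. His changes of ruling give a coarser equivalence than ours: they can turn an ordinary $q$-difference equation into a \emph{symmetric} one, which is an equation for an action of the infinite dihedral group. What is new here is finiteness within the class of ordinary $q$-difference equations, using only (A) and (B), and the exact bounds on the order. Our proofs do not use noncommutative surfaces.

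In Section \ref{sec:basic} we encode the spectral type by a lattice polygon with partitioned edges, and show that $\cM$ rotates the polygon while twists mutate it. Section \ref{sec:min} derives the inequalities satisfied by a minimal polygon. In Section \ref{sec:bound} we write $2g-2$ as a sum of non-negative terms and prove part (a) of both theorems. Section \ref{sec:sharp} proves part (b) of both. Section \ref{sec:final} treats low genus and gives the application to polygons.

\section{Basic properties of spectral types}\label{sec:basic}

We write $[t]_+=\max(t,0)$, and $|\pi|$ for the sum of the parts of a partition $\pi$.

\subsection{Polygons and mutations}
A \emph{type} is a family $\tau=(\tau_v)$ of partitions, indexed by the primitive vectors $v=(v_1,v_2)\in\Z^2$ and almost all empty, such that $\sum_v|\tau_v|v=0$. Its \emph{rank} $n$ and \emph{dual rank} $b$ are
\[
n=\sum_v|\tau_v|\,[v_1]_+,\qquad b=\sum_v|\tau_v|\,[v_2]_+.
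\]
Since $\sum_v|\tau_v|(|v_1|+|v_2|)=2n+2b$, there are finitely many types with given $n$ and $b$.

Let $\Delta$ be the convex lattice polygon, possibly degenerate, whose edge with inner normal $v$ has lattice length $|\tau_v|$. It has height $n$ and width $b$. Set
\[
\idx(\tau)=\sum m^2-2\Area(\Delta),
\]
where $m$ runs over the parts of all the $\tau_v$. This number is even by Pick's formula.

The \emph{slopes at $0$} of $\tau$ are the numbers $s_1,\dots,s_n$ obtained by repeating $v_2/|v_1|$ exactly $|v_1||\tau_v|$ times, for each $v$ with $v_1>0$. The \emph{slopes at $\infty$}, $s'_1,\dots,s'_n$, come in the same way from the $v$ with $v_1<0$. Cut $\Delta$ into the trapezoid spanned by its top and bottom and the two remaining pieces. This gives
\[
2\Area(\Delta)=n\bigl(|\tau_{(0,1)}|+|\tau_{(0,-1)}|\bigr)+\sum_{i<j}|s_i-s_j|+\sum_{i<j}|s'_i-s'_j|,
\]
and hence
\begin{equation}\label{eq:idxtau}
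\idx(\tau)=\sum_{v_1\neq0}\sum_{m\in\tau_v}m^2-\sum_{v_1=0}\sum_{m\in\tau_v}m(n-m)-\sum_{i<j}|s_i-s_j|-\sum_{i<j}|s'_i-s'_j|.
\end{equation}

The group $\SL_2(\Z)$ acts on types. Let $u$ be primitive, let $m$ be a part of $\tau_u$ or $0$, and put $w=\sum_v|\tau_v|[\det(u,v)]_+$. If $m\leq w$, the \emph{mutation} at $(u,m)$ is defined as follows (cf.\ \cite{ACGK,GHK}): remove $m$ from $\tau_u$, add the part $w-m$ to $\tau_{-u}$, and move each $\tau_v$ to the direction
\[
v+[\det(u,v)]_+\,u.
\]
Parts equal to zero are discarded. The mutation is \emph{leading} if $m>0$ is the largest part of $\tau_u$. Mutations are compatible with the action of $\SL_2(\Z)$. For $u=(0,1)$ one has $w=n$, the slopes at $0$ are unchanged, and the slopes at $\infty$ increase by $1$. So \eqref{eq:idxtau} shows that mutations preserve the index.

\subsection{The type of a module}
Let $V$ be a $q$-difference module of rank $n$. Put $V_0=\C((x))\otimes V$ and $\cD=\C((x))\langle y^{\pm1}\rangle$. We recall the formal classification (see \cite{PR,SV}), which only requires that $q$ not be a root of unity. The module $V_0$ is a direct sum of modules
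\begin{equation}\label{eq:formal}
\cD/\cD(x^{-k}y^r-\lambda)^e,\qquad r,e\geq1,\quad\gcd(r,k)=1,\quad\lambda\in\C^*,
\end{equation}
of rank $re$ and slope $k/r$. The list of data $(r,k,\lambda q^\Z,e)$ is unique. The space of morphisms between two such modules has dimension $\min(e,e')$ if their data $(r,k,\lambda q^\Z)$ agree, and is zero otherwise. We call \eqref{eq:formal} a \emph{block} of direction $(r,k)$, position $\lambda q^\Z$ and size $e$. Replacing $x$ by $1/x$, we get the blocks of $V_\infty$, to which we assign the directions $(-r,k)$.

At the other points we use the usual local data of a difference equation (cf.\ \cite{vH,HC}). A \emph{lattice} is a finitely generated $\C[x^{\pm1}]$-submodule $\Lambda$ spanning $V$. A subscript $a\in\C^*$ denotes localization at $a$. One has $(y^j\Lambda)_a=y^j(\Lambda_{q^ja})$, and two lattices agree at all but finitely many points. So $(y^j\Lambda)_a$ stabilizes as $j\to\pm\infty$, to limits $\Lambda_a^\pm$ that do not depend on $\Lambda$.

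Choose a basis $(e_i)$ of $\Lambda_a^-$ such that $((x-a)^{\mu_{a,i}}e_i)$ is a basis of $\Lambda_a^+$. The integers $\mu_{a,i}$ depend only on $aq^\Z$, and they vanish for almost all orbits. If $a$ is the only point of its orbit at which the matrix of $y$ in some basis is singular, they are the exponents of the elementary divisors of that matrix at $a$. We regard each $\mu_{a,i}\neq0$ as a block of size $|\mu_{a,i}|$, position $aq^\Z$, and direction $(0,1)$ or $(0,-1)$ according to its sign.

For each direction and position, take the partition conjugate to the list of block sizes. Let $\tau_v(V)$ be the union of these partitions over all positions in direction $v$. The sum $\sum_i\mu_{p,i}$ is the order at $p$ of the determinant of a matrix of $y$ (the total order, if $p$ is an orbit). Hence $\sum_{p,i}\mu_{p,i}=0$, and $\tau(V)$ is a type of rank $n$. Moreover
\[
\sum_{i<j}|\mu_{a,i}-\mu_{a,j}|=\sum_{k\in\Z}N_k(n-N_k),\qquad N_k=\#\{i:\mu_{a,i}\geq k\}.
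\]
Comparing \eqref{eq:idxV} with \eqref{eq:idxtau}, we find $\idx(V)=\idx(\tau(V))$.

\begin{lemma}\label{lem:minimal}
There is a smallest $\cA$-submodule $V^\circ$ spanning $V$, and $V^\circ_a=\Lambda_a^++\Lambda_a^-$ for all $a\in\C^*$. If $V$ is irreducible, then $V^\circ$ is simple, and $\cM V$ is either zero, or irreducible with $(\cM V)^\circ=S^*V^\circ$. It can be zero only if $n=1$.
\end{lemma}

\begin{proof}
Set $V^\circ=\bigcap_a(\Lambda_a^++\Lambda_a^-)$, which is an $\cA$-submodule. For all but finitely many $a$, the localization $\Lambda_a$ equals $\Lambda_a^+$ or $\Lambda_a^-$. Clearing finitely many denominators, we see that $V^\circ$ spans $V$ and has the stated localizations. A spanning $\cA$-submodule contains a lattice and all its translates by powers of $y$. Its localizations therefore contain $\Lambda_a^\pm$, so it contains $V^\circ$.

Let $V$ be irreducible. Every nonzero $\cA$-submodule spans $V$, so $V^\circ$ is simple. The $\C[x]$-torsion of $S^*V^\circ$ is a submodule. If it is zero, then $\cM V$ is a simple module over the Euclidean ring $\C(x)\langle y^{\pm1}\rangle$, hence finite dimensional, and it is spanned by the simple module $S^*V^\circ$. Otherwise $\cM V=0$ and $y$ has an eigenvector in $V$, which forces $n=1$.
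\end{proof}

The next statement is a stationary phase formula. We prove it by microlocalization, as is done for the Fourier transform in \cite{GL}.

\begin{proposition}\label{prop:mellin}
If $V$ is irreducible and $\cM V\neq0$, then $\tau_{(v_2,-v_1)}(\cM V)=\tau_{(v_1,v_2)}(V)$. In particular $\rk\cM V$ is the dual rank of $\tau(V)$.
\end{proposition}

\begin{proof}
Give $x^iy^j$ the weight $iv_1+jv_2$. Choose a primitive monomial $z$ of weight $0$ and a monomial $t$ of weight $1$. Then $tz=q^{\pm1}zt$, and $\cA$ has the completion $\widehat\cA_v=\C[z^{\pm1}]((t))$. For $\lambda\in\C^*$, let $\psi_{v,\lambda}$ be the generalized $\lambda$-eigenspace of $z$ on $\widehat\cA_v\otimes_\cA V^\circ$. We show that, up to renaming the positions, the Jordan blocks of $z$ on $\psi_{v,\lambda}$ have the same sizes as the blocks of $V$ of direction $v$ and position $\lambda q^\Z$. This description is compatible with $S$, so the proposition will follow from Lemma \ref{lem:minimal}.

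Suppose $v_1>0$, and take $z=x^{-v_2}y^{v_1}$. Then $\cD$ maps to $\widehat\cA_v$, and $\widehat\cA_v\otimes_\cA V^\circ=\widehat\cA_v\otimes_\cD V_0$. Consider a summand \eqref{eq:formal}. If $(r,k)\neq v$, then $x^{-k}y^r$ has nonzero weight, so $x^{-k}y^r-\lambda$ is a unit of $\widehat\cA_v$ and the summand contributes nothing. If $(r,k)=v$, it contributes the space of Laurent series $\sum_jt^jw_j$ with $w_j\in\C[z]/(z-\lambda)^e$. On this space $z$ has one Jordan block of size $e$ for each element of $\lambda q^\Z$, and no other eigenvalues. The case $v_1<0$ is the same, with $V_\infty$ in place of $V_0$.

Suppose $v=(0,1)$, and take $z=x$, $t=y$. Choose a lattice $\Lambda\subset V^\circ$ and put $U=\sum_{j\geq0}y^j\Lambda$. This module is finitely generated over the noetherian ring $\C[x^{\pm1}]\langle y\rangle$, and $V^\circ=\bigcup_jy^{-j}U$ by minimality. Completion along the normal element $y$ is given by tensor product on finitely generated modules, so
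\[
\widehat\cA_v\otimes_\cA V^\circ=\varprojlim_jV^\circ/y^jU.
\]
Each $V^\circ/y^jU$ is a torsion $\C[x^{\pm1}]$-module. For $j\gg0$, its $(x-a)$-primary part is
\[
(\Lambda_a^++\Lambda_a^-)/\Lambda_a^+\cong\bigoplus_{\mu_{a,i}>0}\C[x]/(x-a)^{\mu_{a,i}}.
\]
This is therefore $\psi_{v,a}$. For $v=(0,-1)$, exchange $\Lambda^+$ and $\Lambda^-$.
\end{proof}

\begin{proposition}\label{prop:twist}
Twists act on $\tau(V)$ by compositions of mutations and elements of $\SL_2(\Z)$. The shears $v\mapsto(v_1,v_2\pm v_1)$ are realized by twists. If $\tau_{(0,1)}(V)$ is not empty, the leading mutation in direction $(0,1)$ is defined and is realized by a twist.
\end{proposition}

\begin{proof}
For $j>0$ one has $(fy)^j=f(x)f(qx)\cdots f(q^{j-1}x)y^j$, and similarly for $j<0$. So twisting by $f$ adds the total order of $f$ on $aq^\Z$ to every $\mu_{a,i}$. At $0$ we can write $f=cx^kh(qx)/h(x)$ with $h\in\C[[x]]^*$. So the twist adds $k$ to all slopes, keeps the block sizes, and multiplies all positions in a given direction by the same constant. The same holds at $\infty$.

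Thus constants act trivially on the type, and $x^{\pm1}$ act by the shears. The twist by $(x-a)^{-1}$ is the mutation at $((0,1),m)$, where $m=\#\{i:\mu_{a,i}\geq1\}\leq n$. The largest part of $\tau_{(0,1)}$ is of this form for some $a$. Likewise the twist by $x-a$ is a mutation in direction $(0,-1)$ followed by a shear.
\end{proof}

In particular, equivalent modules have the same index. Modules of rank one have index $2$.

\section{Minimality under mutations}\label{sec:min}

A non-empty set $\cS$ of types of positive rank is \emph{closed} if it is stable under $\SL_2(\Z)$, and if all leading mutations of its members are defined and belong to $\cS$. The rotation of Proposition \ref{prop:mellin} and the shears generate $\SL_2(\Z)$, so we have the following.

\begin{corollary}\label{cor:closed}
If an irreducible module $V$ is not equivalent to a module of rank one, then the types of the modules equivalent to $V$ form a closed set.
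\end{corollary}

The image of a closed set under a reflection is again closed. Indeed, replacing $[\det(u,v)]_+$ by $[-\det(u,v)]_+$ changes a mutation by an element of $\SL_2(\Z)$.

We now attach four partitions to a type $\tau$ with $n,b>0$. For positive integers $a,c$, let $\sigma(c,a)$ be the sequence $(a,\dots,a,r,0,\dots)$ with sum $c$ and $0\leq r<a$. For each of the four open quadrants $K$, form the termwise sums
\[
P_K=\sum_{v\in K}|\tau_v|\,\sigma(|v_2|,|v_1|),\qquad
P'_K=\sum_{v\in K}|\tau_v|\,\sigma(|v_1|,|v_2|).
\]
Both are non-increasing, and both begin with the \emph{corner number}
\[
\nu_K=\sum_{v\in K}|\tau_v|\min(|v_1|,|v_2|).
\]
For $u=(0,\pm1)$, let $\pi_u$ be the union of $\tau_u$ with the two $P_K$ for $K$ adjacent to $u$; it is a partition of $b$. For $u=(\pm1,0)$, define $\pi_u$ in the same way using the $P'_K$; it is a partition of $n$. These are the \emph{side partitions}. The largest part of $\pi_u$ is either the largest part of $\tau_u$ or an adjacent corner number. For a Fuchsian module, $\pi_u=\tau_u$.

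Throughout, $\alpha\leq\beta$ denote the largest parts of the two partitions $\pi_{(0,\pm1)}$, and $\gamma\leq\delta$ those of $\pi_{(\pm1,0)}$.

\begin{lemma}\label{lem:lower}
If $\tau$ lies in a closed set $\cS$ and $\alpha+\beta>n$, then $\cS$ contains a type of rank $n$ and dual rank $b+n-\alpha-\beta<b$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:2b}
2b=|\tau_{(0,1)}|+|\tau_{(0,-1)}|+\sum_i|s_i|+\sum_i|s'_i|.
\end{equation}
Consider three \emph{lowering} moves: subtract $1$ from all $s_i$; subtract $1$ from all $s_i'$; or replace the largest part $m$ of $\tau_{(0,1)}$ by a part $n-m$ of $\tau_{(0,-1)}$. Since $|s-1|-|s|=1-2\min(1,[s]_+)$, each move changes the right side of \eqref{eq:2b} by $n-2\rho$. Here $\rho$ is one of the two corner numbers adjacent to $(0,1)$ for the first two moves, and $\rho=m$ for the third. Define three \emph{raising} moves symmetrically, with numbers $\rho'$. A lowering move followed by a raising move is a composition of shears and leading mutations, and it preserves $n$.

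Choose the moves so that $\rho$ and $\rho'$ are the largest parts of $\pi_{(0,1)}$ and $\pi_{(0,-1)}$. They do not act on the same list of slopes, since $\min(1,[s]_+)+\min(1,[-s]_+)\leq1$ would then give $\rho+\rho'\leq n$. If both are of the third kind, then $\rho'$ is still the largest part of $\tau_{(0,-1)}$ after the first move, because $n-\rho<\rho'$. In every case $2b$ changes by $2(n-\rho-\rho')$.
\end{proof}

We say that $\tau$ is \emph{weakly reduced} if
\[
n\leq b,\qquad\alpha+\beta\leq n,\qquad\gamma+\delta\leq b.
\]
It is \emph{reduced} if, in addition, $\beta+\delta\leq b$ or $\beta=\delta$.

\begin{theorem}\label{thm:reduced}
Every closed set contains a reduced type.
\end{theorem}

\begin{proof}
Choose $\tau$ in the set with $n$ minimal and, subject to this, with $b$ minimal. Rotation exchanges $n$ and $b$, so $n\leq b$. Lemma \ref{lem:lower}, applied to $\tau$ and to its rotation, shows that $\tau$ is weakly reduced.

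Suppose that $\beta+\delta>b$ and $\beta\neq\delta$. After reflecting the closed set if necessary, we may assume that $\beta$ belongs to $\pi_{(0,1)}$ and $\delta$ to $\pi_{(1,0)}$.

If $\beta$ is a corner number adjacent to $(0,1)$, then it is also a part of $\pi_{(-1,0)}$ or of $\pi_{(1,0)}$. In the first case $\beta+\delta\leq\gamma+\delta\leq b$. In the second, $\beta$ and $\delta$ are different parts of a partition of $n\leq b$. Both cases are impossible. Similarly, if $\delta$ is a corner number adjacent to $(1,0)$, then either $\beta+\delta\leq\beta+\alpha\leq n$, or $\beta$ and $\delta$ are different parts of a partition of $b$. Hence $\beta$ is the largest part of $\tau_{(0,1)}$, and $\delta$ is the largest part of $\tau_{(1,0)}$.

Perform the leading mutation in direction $(0,1)$, which leaves $\tau_{(1,0)}$ unchanged, and then the leading mutation in direction $(1,0)$. The parts $\beta$ and $\delta$ disappear. The two new parts have directions $(0,-1)$ and $(-1,0)$, so they do not contribute to the rank. Any other part, of original direction $v$, acquires a direction with first coordinate
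\[
v_1+\bigl[v_2+[-v_1]_+\bigr]_+=\max\bigl(v_1,\;v_2+[v_1]_+\bigr)\leq[v_1]_++[v_2]_+.
\]
So the new rank is at most $n+b-\beta-\delta<n$, contradicting the choice of $\tau$.
\end{proof}

The proof is an algorithm: whenever one of the conditions fails, it gives explicit operations that decrease $(n,b)$ lexicographically.

\section{Boundedness in fixed genus}\label{sec:bound}

For a type $\tau$ with $n,b>0$, put
\[
Q=2nb-\sum_u\sum_{m\in\pi_u}m^2,
\]
where $u$ runs over $(0,\pm1)$ and $(\pm1,0)$. For a Fuchsian module $Q=-\idx$. The first lemma measures the difference in general.

\begin{lemma}\label{lem:corner}
One has $-\idx(\tau)=Q+\sum_K\varepsilon_K$, with integers $\varepsilon_K\geq0$ indexed by the quadrants. If $\varepsilon_K>0$, then $\varepsilon_K\geq2\nu_K-2$. If $\varepsilon_K=0$, then $\tau$ has at most one part with direction in $K$, and this part equals $\nu_K$.
\end{lemma}

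\begin{proof}
Let $m_j$ be the parts with direction in $K$, and let $(a_j,c_j)$ be the absolute values of the coordinates of their directions. The polygon $\Delta$ is obtained from a $b\times n$ rectangle by removing a region at each corner. The region belonging to $K$ consists of a triangle for each $j$ and a rectangle for each pair $j<l$. Twice its area is $\sum_{j,l}m_jm_l\min(a_jc_l,a_lc_j)$. So the formula holds with
\[
\varepsilon_K=\sum_{j,l}m_jm_le_{jl}-\sum_jm_j^2,
\]
where, using the standard scalar product of sequences,
\[
e_{jl}=\sigma(c_j,a_j)\cdot\sigma(c_l,a_l)+\sigma(a_j,c_j)\cdot\sigma(a_l,c_l)-\min(a_jc_l,a_lc_j).
\]

Put $\nu_j=\min(a_j,c_j)$. We claim that
\begin{equation}\label{eq:ejl}
e_{jl}\geq\nu_j+\nu_l-1.
\end{equation}
If $a_j\leq c_j$ and $a_l\geq c_l$, then both scalar products and the minimum equal $\nu_j\nu_l$, and \eqref{eq:ejl} follows. By symmetry it remains to treat $1\leq c_j/a_j\leq c_l/a_l$. Write $c_j=ka_j+r$ with $0\leq r<a_j$, and let $t$ be the $(k+1)$-st term of $\sigma(c_l,a_l)$. Then
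\[
e_{jl}=(ka_ja_l+rt)+a_ja_l-a_lc_j=a_ja_l-r(a_l-t).
\]
If $r>0$, then $c_l/a_l>k$, so $t\geq1$. In any case $r(a_l-t)\leq(a_j-1)(a_l-1)$, which proves \eqref{eq:ejl}.

If $K$ carries no parts, then $\varepsilon_K=0$. Otherwise let $M=\sum_jm_j$, so that $1\leq M\leq\nu_K$. By \eqref{eq:ejl},
\[
\varepsilon_K\geq2M(\nu_K-M)+\Bigl(M^2-\sum_jm_j^2\Bigr).
\]
If $\nu_K>M$, the first term is at least $2\nu_K-2>0$. If $\nu_K=M$ and there are at least two parts, the second term is at least $2\nu_K-2>0$. In the remaining case there is one part, with $\nu_1=1$. Then $e_{11}=1$ and $\varepsilon_K=0$.
\end{proof}

The \emph{defect} of a partition of $N$ with largest part $M$ is
\[
d=NM-\sum m^2=\sum m(M-m)\geq0.
\]
We will use two facts about it.
\begin{itemize}
\item[(D1)] If $N$ has remainder $r\neq0$ modulo $M$, then $d\geq r(M-r)\geq M-1>0$. Indeed $\sum m^2$ is largest for the partition $(M,\dots,M,r)$.
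\item[(D2)] If $M$ divides $N$ and $d>0$, then $d\geq2M-2$. Indeed at least two parts are smaller than $M$.
\end{itemize}
Write $d_\alpha,d_\beta,d_\gamma,d_\delta$ for the defects of the side partitions. Then
\begin{equation}\label{eq:Q}
Q=b(n-\alpha-\beta)+n(b-\gamma-\delta)+d_\alpha+d_\beta+d_\gamma+d_\delta.
\end{equation}
For a weakly reduced type all six terms are non-negative, and $Q\geq n$ unless
\begin{equation}\label{eq:tight}
n=\alpha+\beta,\qquad b=\gamma+\delta.
\end{equation}
When listing side partitions, we write the two partitions of $n$ first, and exponents denote repeated parts.

\begin{lemma}\label{lem:three}
Let $\tau$ be reduced. If $Q>0$, then $Q\geq2n/3-2$. If $Q=0$, the side partitions are obtained by multiplying all parts in one of the following by the same positive integer:
\begin{equation}\label{eq:affine}
(1^2,1^2;1^2,1^2),\quad(1^2,2;1^3,1^3),\quad(2,2;1^4,1^4),\quad(3,3;1^6,2^3).
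\end{equation}
\end{lemma}

\begin{proof}
We may assume \eqref{eq:tight}, so that $\beta\geq n/2$.

Suppose first that $\beta+\delta>b$. Then $\beta=\delta>\gamma$, and $\alpha\leq\gamma$ because $n\leq b$. So $\beta\nmid b$ and $\delta\nmid n$, and (D1) gives $Q\geq2\beta-2\geq n-2$.

We are left with $\alpha\leq\beta\leq\gamma\leq\delta\leq n$, which splits into four cases.

(i) \emph{$\gamma=n/2$.} Then $\alpha=\beta=n/2$. If $\delta\in\{n/2,n\}$, then (D2) applies to all four partitions, so $Q=0$ or $Q\geq n-2$. Otherwise $n/2$ does not divide $b$, and $d_\alpha+d_\beta\geq n-2$ by (D1).

(ii) \emph{$n/2<\gamma\leq\delta<n$.} By (D1), $d_\gamma+d_\delta\geq b-2\geq n-2$.

(iii) \emph{$n/2<\gamma<\delta=n$.} Put $r=n-\gamma$ and $s=2\gamma-n$. By (D1), $d_\gamma\geq rs\geq\gamma-1$. If $\beta\nmid b$, then $Q\geq\beta+\gamma-2\geq n-2$. If $\beta\mid b$, then $2\beta<b<2n\leq4\beta$ gives $b=3\beta$. Hence $s=2b-3n$ is a positive multiple of $3$, and $rs\geq2r+s-2=n-2$.

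(iv) \emph{$\gamma=\delta=n$.} Then $b=2n$. If $\alpha\in\{n/2,n/3\}$, then (D2) applies to all four partitions, so $Q=0$ or $Q\geq2\alpha-2\geq2n/3-2$. For the other values of $\alpha$ we use (D1), together with the inequality $ij\geq i+j-1$ for positive integers. If $n/3<\alpha<n/2$, the remainder of $b$ modulo $\beta$ is $3\alpha-n$, so
\[
d_\beta\geq2(3\alpha-n)(n-2\alpha)\geq2\alpha-2>2n/3-2.
\]
If $\alpha<n/3$, the remainder is $2\alpha$, so
\[
d_\beta\geq2\alpha(n-3\alpha)\geq2(n-2\alpha)-2>2n/3-2.
\]

Whenever (D1) was used, $Q>0$. So $Q=0$ can occur only in (i) with $\delta\in\{n/2,n\}$, and in (iv) with $\alpha\in\{n/2,n/3\}$. All defects then vanish, which gives \eqref{eq:affine}.
\end{proof}

\begin{theorem}\label{thm:bound}
A reduced type of index $2-2g$, with $g\geq2$, has $n\leq3g$ and $b\leq6g$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:corner}, $2g-2=Q+\sum_K\varepsilon_K$. If $Q>0$, then $2g-2\geq2n/3-2$ by Lemma \ref{lem:three}. If $Q=0$, some $\varepsilon_K$ is positive, so $2g-2\geq2\nu_K-2$. Since $\nu_K$ is a part of a side partition, \eqref{eq:affine} gives $\nu_K\geq n/3$. In both cases $n\leq3g$.

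As $\gamma,\delta\leq n$, equation \eqref{eq:Q} gives
\begin{equation}\label{eq:b}
n(b-2n)\leq2g-2.
\end{equation}
If $b\leq2n$ we are done. Otherwise $2\leq n\leq2g-2$, and $b\leq2n+g-1<6g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
A module of genus $g\geq2$ is not equivalent to one of rank one. By Corollary \ref{cor:closed} and Theorem \ref{thm:reduced}, it is equivalent to a module of reduced type. Now apply Theorem \ref{thm:bound} and Proposition \ref{prop:mellin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fuchs}(a)]
In the Fuchsian equivalence class, minimize $n$ and then $b$. For a Fuchsian module both moves in Lemma \ref{lem:lower} are of the third kind, and together they are realized by a twist by some $(x-a')/(x-a)$. So the type is weakly reduced, with $Q=2g-2>0$. Inequality \eqref{eq:b} still holds, so it suffices to prove $Q\geq2n/5-2$.

We may assume \eqref{eq:tight}, and by Lemma \ref{lem:three} we may assume $\beta>\gamma$. Since $\beta,\delta\geq n/2$, (D1) settles the matter unless $\beta\mid b$ and $\delta\mid n$. If $\delta=n/2$, then $b=n$ and $\beta=\gamma=n/2$, which is excluded. So $\delta=n$. Then $b=\alpha+\beta+\gamma$ lies strictly between $\beta$ and $3\beta$, and hence
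\[
\beta=\alpha+\gamma,\qquad n=2\alpha+\gamma,\qquad b=2\alpha+2\gamma.
\]
If $\gamma\in\{\alpha/2,\alpha,2\alpha\}$, then $\alpha\mid b$, $\gamma\mid n$ and $\min(\alpha,\gamma)\geq n/5$, so (D2) gives the claim. In the other cases (D1) gives it:
\[
\begin{array}{lll}
\gamma<\alpha/2: & d_\alpha\geq2\gamma(\alpha-2\gamma)\geq2(\alpha-\gamma)-2, & \alpha-\gamma>n/5;\\
\alpha/2<\gamma<\alpha: & d_\alpha\geq2(2\gamma-\alpha)(\alpha-\gamma)\geq2\gamma-2, & \gamma>n/5;\\
\alpha<\gamma<2\alpha: & d_\gamma\geq2(2\alpha-\gamma)(\gamma-\alpha)\geq2\alpha-2, & \alpha>n/4;\\
2\alpha<\gamma: & d_\gamma\geq\gamma-1, & \gamma>n/2.
\end{array}
\]
Thus $n\leq5g$.
\end{proof}

\section{Equations attaining the bounds}\label{sec:sharp}

\subsection{A lower bound for the rank}
We use the interpretation of mutations as elementary transformations of blown-up toric surfaces, due to Gross, Hacking and Keel \cite{GHK}.

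\begin{lemma}\label{lem:surface}
Let $V$ be an irreducible Fuchsian module whose type has $b>0$ and satisfies \eqref{eq:tight}.
\begin{itemize}
\item[(a)] Every module equivalent to $V$ has rank at least the sum of the two smallest of the four numbers $\alpha,\beta,\gamma,\delta$.
\item[(b)] Every module Fuchsian equivalent to $V$ has rank at least $\min(n,b)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider any type, with parts $m_i$ in directions $u_i$, and allow some parts to be zero. Take a smooth projective toric surface whose fan contains the $u_i$ and $(0,\pm1)$. For each $i$, blow up a general point $p_i$ of the toric divisor of $u_i$. Let $X$ be the resulting surface, $E_i$ the exceptional curves, and $D_v$ the strict transforms of the toric divisors. Put $h_v=-\min_\Delta\langle v,\cdot\rangle$ and
\begin{equation}\label{eq:L}
L=\sum_vh_vD_v+\sum_i(h_{u_i}-m_i)E_i.
\end{equation}
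This is the pull-back of the divisor of $\Delta$, minus $\sum m_iE_i$. Since the $D_v$ and $E_i$ generate $\mathrm{Pic}(X)$, its class is characterized by $L\cdot D_v=0$ and $L\cdot E_i=m_i$. Adding rays to the fan, or adding zero parts, replaces $L$ by its pull-back. A general fibre $F$ of the function $x$ meets each of $D_{(0,\pm1)}$ once, and $L\cdot F$ is the rank of the type.

Consider the mutation at $((0,1),m_i)$, and let $a=x(p_i)$. The map
\[
(x,y)\mapsto(x,\,y/(x-a))
\]
is the elementary transformation at $p_i$. It identifies $X$ with a surface attached to the mutated type. It takes $D_v$ to the divisor of $(v_1,v_2+[-v_1]_+)$, keeps the $E_j$ for $j\neq i$, and replaces $E_i$ by a curve of class $F-E_i$. The coordinates of the other points get multiplied by powers of $-a$, so the points remain general. As $L\cdot(F-E_i)$ is the new part, $L$ is also the class attached to the mutated type. Elements of $\SL_2(\Z)$ act by monomial changes of coordinates.

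Now let $V'$ be equivalent to $V$, and apply Propositions \ref{prop:mellin} and \ref{prop:twist}. With enough rays and zero parts, a surface $X$ attached to $\tau(V)$ is also attached to $\tau(V')$. So $\rk V'=L\cdot F'$, where $F'$ is nef and has degree one on two distinct curves $D_v$ and $D_{v'}$.

The polygon of $\tau(V)$ is a rectangle. By \eqref{eq:tight}, we can translate it so that $h_u$ is the largest part of $\tau_u$ for each of the four axis directions $u$. Every other $h_v$ is then at least the sum of two of $\alpha,\beta,\gamma,\delta$. All coefficients in \eqref{eq:L} are non-negative, so
\[
\rk V'\geq h_v+h_{v'}.
\]
This proves (a). The twists allowed in Fuchsian equivalence fix each of the four axis divisors, and $\cM$ rotates them. So in case (b), $v$ and $v'$ are opposite axis directions, and $h_v+h_{v'}$ equals $n$ or $b$.
\end{proof}

\subsection{Construction of the extremal modules}
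Fix $g\geq2$, and consider the following partitions of $6g$:
\[
\omega_1=(3g,3g),\qquad\omega_2=(2g,2g,2g),\qquad\omega_3=(g,g,g,g,g,g-1,1).
\]
We need the following consequence of a theorem of Crawley-Boevey \cite{CB}. Suppose that semisimple conjugacy classes in $\mathrm{GL}_N(\C)$ have determinants with product $1$, and that the associated dimension vector on a star-shaped graph is a positive root. Then the classes contain matrices whose product is the identity.

For eigenvalue multiplicities $\omega_1,\omega_2,\omega_3$, the dimension vector has the value $6g$ at the centre, and arms
\[
(3g),\qquad(4g,2g),\qquad(5g,4g,3g,2g,g,1).
\]
Twice each entry is at most the sum of its neighbours. So the vector lies in Kac's fundamental region, and it is a positive root. The idea of passing from such triples of matrices to $q$-difference equations appears in \cite{Ra1}.

\begin{lemma}\label{lem:exist}
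Let $\{i,j,k\}=\{1,2,3\}$. Let $\omega$ be $\omega_k$ with one largest part removed, and let $n=|\omega|$. There is an irreducible Fuchsian module of rank $n$ with
\[
\tau_{(0,-1)}=\omega_i,\qquad\tau_{(0,1)}=\omega_j,\qquad\tau_{(1,0)}=\omega,\qquad\tau_{(-1,0)}=(n).
\]
\end{lemma}

\begin{proof}
We prescribe eigenvalues for diagonalizable matrices $B,B',C$, with multiplicities $\omega_i,\omega_j,\omega_k$. The eigenvalue of $C$ belonging to the removed part is $1$. One simple eigenvalue, belonging to $\omega_3$, is determined by
\begin{equation}\label{eq:det}
\det C=\det B'/\det B.
\end{equation}
All the others are chosen so that, together with $q$, they are multiplicatively independent. Then every multiplicative relation modulo $q^\Z$ among the eigenvalues other than the prescribed $1$ is a power of \eqref{eq:det}. In particular the eigenvalues lie in distinct $q$-orbits. By the result just quoted, there are such matrices with $B'=BC$.

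Let $W$ be the image of $1-C$, which has dimension $n$. Let $I=1-C:\C^{6g}\to W$ and $J=B|_W:W\to\C^{6g}$, so that $JI=B-B'$. Put
\[
G(x)=1+I(x-B)^{-1}J.
\]
Then $G(0)=C|_W$ and $G(\infty)=1$, while
\[
G(x)^{-1}=1-I(x-B')^{-1}J,\qquad\det G(x)=\frac{\det(x-B')}{\det(x-B)}.
\]
Let $V=\C(x)\otimes W$, with $y$ acting on $W$ by $G(x)$. At an eigenvalue of $B$, the matrix $G$ has at most a simple pole and $G^{-1}$ is regular. So the exponents of the elementary divisors are $0$ or $-1$, and by the determinant formula the number equal to $-1$ is the multiplicity of the eigenvalue. The same holds, with exponent $1$, at the eigenvalues of $B'$. There are no resonances at $0$ and $\infty$, so $V_0$ and $V_\infty$ are given by the constant matrices $C|_W$ and $1$. Hence $V$ has the stated type.

Let $V'\subset V$ be a nonzero submodule of rank $n'$, and let $f$ be the determinant of a matrix of $y$ on $V'$. Since $V_0$ and $V_\infty$ are semisimple, $f$ has no zero or pole at $0$ and $\infty$, and modulo $q^\Z$ the ratio $f(0)/f(\infty)$ is a product of $n'$ eigenvalues of $C|_W$. On the other hand
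\[
f(0)/f(\infty)=\prod_{a\in\C^*}a^{\ord_af}.
\]
Intersecting the lattice $\C[x^{\pm1}]\otimes W$ with $V'$, we see that $f$ has total order zero on each orbit containing no eigenvalue of $B$ or $B'$. So we obtain a relation modulo $q^\Z$ among the eigenvalues. It must be a power of \eqref{eq:det}, so $n$ divides $n'$, and $V'=V$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main}(b) and \ref{thm:fuchs}(b)]
For $k=1$, Lemma \ref{lem:exist} gives a module with
\[
(n,b)=(3g,6g),\qquad(\alpha,\beta,\gamma,\delta)=(g,2g,3g,3g).
\]
For $k=3$, it gives a module with
\[
(n,b)=(5g,6g),\qquad(\alpha,\beta,\gamma,\delta)=(2g,3g,g,5g).
\]
Both types satisfy \eqref{eq:tight}. In each, the only nonzero defect comes from the parts $g-1$ and $1$, and it equals $2g-2$. So both modules have genus $g$ by \eqref{eq:Q}. Apply Lemma \ref{lem:surface}(a) to the first and Lemma \ref{lem:surface}(b) to the second.
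\end{proof}

\section{Low genus and further applications}\label{sec:final}

\subsection{Genus zero and one}
The same reduction gives analogues of the theorems of Katz and Kostov, using only the operations (A) and (B). For rigid equations in the geometric framework, see \cite{Ra1,Ra2}.

\begin{proposition}\label{prop:low}
Let $V$ be irreducible of genus $g$. Then $g\geq0$, with equality if and only if $V$ is equivalent to a module of rank one. If $g=1$, then $V$ is equivalent to a module whose type is a multiple of one of finitely many types of rank $2$ or $3$.
\end{proposition}

\begin{proof}
If $V$ is not equivalent to a module of rank one, it is equivalent to a module of reduced type. Then $g\geq1$ by Lemma \ref{lem:corner} and \eqref{eq:Q}. If $g=1$, then $Q$ and all $\varepsilon_K$ vanish. By Lemma \ref{lem:three}, the side partitions are $\ell$ times one of \eqref{eq:affine}, for some $\ell$. By Lemma \ref{lem:corner}, every part of the type is a part of a side partition, so it is divisible by $\ell$. Dividing by $\ell$ gives a type with $n\in\{2,3\}$ and $b\leq6$.
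\end{proof}

\subsection{Fuchsian equations with four accessory parameters}
The following is the counterpart of Oshima's list of thirteen types \cite{Os}.

\begin{proposition}\label{prop:table}
Every irreducible Fuchsian module of genus $2$ is Fuchsian equivalent to one whose type is among the following $28$, up to the order within each pair of partitions.
\[
\begin{array}{c|lll}
n & \multicolumn{3}{l}{\text{partitions of $n$; partitions of $b$}}\\
\hline
2 & (1^2,1^2;1^3,1^3) & (1^2,2;1^4,1^4) & (2,2;1^5,1^5)\\
\hline
3 & (1^3,2\,1;1^3,2\,1) & (1^3,3;1^4,2\,1^2) & (2\,1,2\,1;1^4,2^2)\\
  & (2\,1,3;1^5,2^21) & (3,3;1^6,2^21^2) & \\
\hline
4 & (2^2,2^2;2^2,2\,1^2) & (2^2,2^2;1^4,3\,1) & (1^4,4;2^21,2^21)\\
  & (1^4,4;1^5,3\,2) & (2^2,4;2^3,2^21^2) & (2\,1^2,4;2^3,2^3)\\
  & (2\,1^2,4;1^6,3^2) & (4,4;2^4,2^31^2) & (4,4;1^8,3^22)\\
\hline
5 & (1^5,5;2^21^2,3^2) & (3\,2,5;1^8,4^2) & (5,5;2^5,3^31)\\
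\hline
6 & (2^3,6;2^31^2,4^2) & (2^21^2,6;2^4,4^2) & (6,6;2^51^2,4^3)\\
\hline
7 & (1^7,7;3^22,4^2) & (3^21,7;2^5,5^2) & \\
\hline
8 & (2^4,8;3^31,5^2) & (4^2,8;2^51^2,6^2) & \\
\hline
10 & (2^41^2,10;4^3,6^2) & &
\end{array}
\]
\end{proposition}

\begin{proof}
By the proof of Theorem \ref{thm:fuchs}(a), we may take the type weakly reduced, with $Q=2$ and $n\leq10$. If $n=2$, all defects vanish and $b=\gamma+\delta+1$, which gives the first row.

If $n\geq3$, then \eqref{eq:tight} holds and the four defects add up to $2$. The partitions of defect $0$ are the $M^k$, those of defect $1$ are the $2^k1$, and those of defect $2$ are the $2^k1^2$, $3^k1$ and $3^k2$. For each $n$ from $3$ to $10$, choose two such partitions of $n$ with $b=\gamma+\delta\geq n$. Then choose two such partitions of $b$ with $\alpha+\beta=n$, so that the total defect is $2$. This yields the remaining rows. When $n=b$, we have used $\cM$ to exchange the two pairs.
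\end{proof}

We do not discuss which eigenvalues are realized by irreducible modules of these types.

\subsection{Generalized toric polygons}
Lattice polygons with partitioned edges are also known as generalized toric polygons. They describe webs of $5$-branes ending on $7$-branes, and mutations correspond to Hanany--Witten moves; see \cite{AAB}. Call a type \emph{consistent} if every sequence of mutations at positive parts, starting from it, is defined, so that a negative multiplicity never appears. Kasprzyk, Nill and Prince \cite{KNP} proved that Fano polygons with given singularity content form finitely many mutation classes. For consistent types it is enough to fix the genus.

\begin{corollary}
For each $g\geq2$, there are finitely many consistent types of index $2-2g$ up to mutations and $\SL_2(\Z)$. Each class has a representative whose polygon fits in a $6g\times3g$ rectangle.
\end{corollary}

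\begin{proof}
A type of rank zero has a polygon of area zero, so its index is non-negative. Hence the types obtained from a consistent type of negative index, by $\SL_2(\Z)$ and mutations at positive parts, form a closed set. Apply Theorems \ref{thm:reduced} and \ref{thm:bound}.
\end{proof}

\end{document}
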